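\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[a4paper,margin=3cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\gap}{\mathrm{gap}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\keywords{random graphs, reversible Markov chains, normalized Laplacian, spectral gap, Braess's paradox, eigenvectors, anti--concentration.}
\subjclass{05C80; 60B20; 05C81; 60J10.}

\title[Spectral gap of large random graphs]{Spectral gap of large random graphs:\\ Braess's paradox for half of the edges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
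Adding an edge to a graph may decrease the spectral gap of the simple random walk. We prove that in the Erd\H{o}s--R\'enyi graph $G(n,p)$ this happens for asymptotically half of the non--edges, and that deletion increases the gap for asymptotically half of the edges. This is the sharp form of a conjecture of Chung, for which only lower bounds at fixed $p$ were known. The result holds whenever $np/\log n\to\infty$ and $p$ stays away from $1$. In the same range we show that the second eigenvalue is simple and that the rescaled entries of its eigenvector have an asymptotically Gaussian empirical distribution.
\end{abstract}

\maketitle

\section{Introduction}

The spectral gap of a reversible Markov chain measures how fast the chain forgets its starting point. For the random walk on a graph, one might expect a new edge to help. It need not, because the edge also changes the degrees by which the transition probabilities are normalized. This effect is named after Braess's paradox for traffic networks \cite{Braess}. In this paper we determine how often it occurs in a random graph.

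Let $G$ be a graph on $V=\{1,\dots,n\}$, with adjacency matrix $A$, degrees $\rho_u=\sum_vA_{u,v}$, and $D=\mathrm{diag}(\rho_1,\dots,\rho_n)$. The simple random walk has kernel $K=D^{-1}A$, with the convention $K_{u,u}=1$ if $u$ is isolated. Its eigenvalues are $1=\lambda_1(G)\geq\cdots\geq\lambda_n(G)$, and
$$
\gap(G)=1-\lambda_2(G)
$$
is the second smallest eigenvalue of the normalized Laplacian. For $u\neq v$, let $G^+_{u,v}$ and $G^-_{u,v}$ be the graphs obtained from $G$ by making the edge $\{u,v\}$ present and absent. One of them is $G$ itself. We set
$$
\Delta_{u,v}=\gap(G^-_{u,v})-\gap(G^+_{u,v})
$$
and call the pair $\{u,v\}$ \emph{paradoxical} if $\Delta_{u,v}>0$. Let $r(G)$ be the proportion of paradoxical pairs among the edges of $G$, and $a(G)$ their proportion among the non--edges.

From now on $G=G(n,p)$ is the Erd\H{o}s--R\'enyi graph, and $p=p(n)$ satisfies
\begin{equation}\label{eq:range}
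\frac{np}{\log n}\to\infty\quad\text{and}\quad\sup_np<1 .
\end{equation}
We say that $G$ is \emph{dense} if in addition $\inf_np>0$. An event holds \emph{with high probability} (w.h.p.) if its probability tends to $1$.

\subsection*{Paradoxical pairs}

Chung conjectured that for fixed $p$ the paradox has positive frequency, namely that $r(G)\geq c(p)>0$ w.h.p.; see \cite{ERS}. Eldan, R\'acz and Schramm \cite{ERS} proved the version for added edges, with $a(G)\geq1/8-o(1)$ w.h.p. Rudelson \cite{Rud} raised the constant to $1/2$ by means of the no--gaps delocalization theorem of \cite{RV}. Both results are for fixed $p$. Since $\Delta_{u,v}$ is independent of $A_{u,v}$, they also bound the mean of $r(G)$ from below. To our knowledge, no upper bound smaller than $1$ was known for either proportion, and no positive constant lower bound on $r(G)$ was known to hold w.h.p. The analogous question for Kemeny's constant has a very different answer, found recently by Bodirsky, Ciardo and Kang \cite{BCK}.

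Our main result identifies both limits, for dense and for sparse graphs.

\begin{theorem}[Frequency of the paradox]\label{th:half}
Under \eqref{eq:range}, in probability,
$$
\lim_{n\to\infty}r(G)=\lim_{n\to\infty}a(G)=\frac12 .
$$
The proportions of edges and of non--edges with $\Delta_{u,v}<0$ also tend to $1/2$.
\end{theorem}

A single test vector can show that a change of the graph raises $\lambda_2$, and this is how the earlier bounds were obtained. To show that $\lambda_2$ goes down, one has to control all vectors at once. The next theorem covers both directions. Here and below $g\neq0$ satisfies $Kg=\lambda_2(G)g$.

\begin{theorem}[Sign rule]\label{th:sign}
Under \eqref{eq:range}, w.h.p.\ the eigenvalue $\lambda_2(G)$ is simple, and there is a set $T$ of $n-o(n)$ vertices, on which $g$ does not vanish, such that
$$
\mathrm{sign}(\Delta_{u,v})=\mathrm{sign}(g_ug_v)\quad\text{for all distinct }u,v\in T .
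$$
\end{theorem}

Theorem \ref{th:sign} is proved in Section \ref{se:sign}. We start from the method of Bordenave, Caputo and Chafa\"{\i} \cite{BCC} for random reversible kernels. They remove the eigenvalue $1$ by an exact rank one correction, and then use a uniform law of large numbers for the degrees to compare what remains with a centered Wigner matrix. For us this produces a non--negative quadratic form that vanishes at $g$. We then exchange the neighbors of two vertices at random. The form is unchanged on a hyperplane, and its non--negativity forces a certain random sum to be small. An anti--concentration inequality turns this into the control that we need. Such exchanges were combined with anti--concentration by Cook \cite{Cook}, in his work on the singularity of random regular digraphs.

\subsection*{Second eigenvector}

By the sign rule, Theorem \ref{th:half} comes down to showing that $g$ has about as many positive entries as negative ones. We find the whole empirical distribution. For $x\in\R^n$ put $\mu_x=\frac1n\sum_u\delta_{x_u}$. Let $\mathcal{N}$ be the standard Gaussian law and $W_2$ the quadratic Wasserstein distance.

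\begin{theorem}[Gaussian behavior]\label{th:gauss}
Under \eqref{eq:range}, there is a random $\tau>0$ such that $\mu_{g/\tau}\to\mathcal{N}$ weakly in probability. If $G$ is dense and $\sum_ug_u^2=n$, then $W_2(\mu_g,\mathcal{N})\to0$ in probability.
\end{theorem}

The closest results concern the adjacency matrix, whose entries are independent. For that matrix, Huang and Rudelson \cite{HR} proved the balance of signs at fixed $p$, and He, Huang and Wang \cite{HHW} proved the asymptotic normality of extremal eigenvectors when $np\geq n^\varepsilon$. Both rely on local laws, which we do not use. Our approach is nearer in spirit to the theorem of Backhausz and Szegedy \cite{BS} on almost eigenvectors of random regular graphs. In their theorem the Gaussian limit may be degenerate. A degenerate limit says nothing about signs, so we work at the scale $\tau$ of a typical entry, however small it is.

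Theorem \ref{th:gauss} is proved in Section \ref{se:gauss}. We discard $o(n)$ entries of $g$, show that they have a negligible effect on the eigenvalue equation for the others, and compare with a Gaussian matrix. Theorem \ref{th:half} is deduced at the end of that section, together with the size of the effect in the dense case.

\begin{corollary}[Size of the paradox]\label{co:size}
If $G$ is dense, then the empirical distribution of $n^2p\,\Delta_{u,v}$ over the edges of $G$ converges weakly in probability to the law of $2Z_1Z_2$, where $Z_1,Z_2$ are independent with law $\mathcal{N}$. The same holds over the non--edges.
\end{corollary}

\medskip

Two questions are left open.

\medskip

\noindent{\bf Delocalization}. For sparse graphs we do not compare $\tau^2$ with $\frac1n\sum_ug_u^2$. The theorems above allow most of the $\ell^2$ mass of $g$ to sit on $o(n)$ vertices. It would be interesting to know whether this happens when $np$ is a power of $\log n$.

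\medskip

\noindent{\bf Smaller degrees}. The first condition in \eqref{eq:range} is the one under which the degrees obey a uniform law of large numbers. We do not treat $np=O(\log n)$, where the question still makes sense for the giant component.

\section{Proofs for the sign rule}\label{se:sign}

We write $|x|$ for the Euclidean norm, $\|X\|$ for the operator norm, $(e_u)$ for the canonical basis and $\one=\sum_ue_u$. For $I\subset V$, we denote by $X_I$ the principal submatrix of $X$ and by $x_I$ the restriction of $x$. Vectors of $\R^I$ are extended by zero when needed. A quadratic form and its bilinear form are denoted by the same letter. The constants $c,C>0$ depend only on $\sup p$, and also on $\inf p$ in statements about dense graphs. We always take $n$ large enough. Set
$$
d=np,\qquad s=\sqrt{np(1-p)},\qquad\kappa=\log d,\qquad H=\frac{A-p(\one\one^\top-\mathrm{Id})}{s}.
$$
Thus $c\sqrt d\leq s\leq\sqrt d$, and the entries of $H$ above the diagonal are independent and centered, with variance $1/n$.

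\subsection*{Rank one reduction}

There is a sequence $\delta_n\to0$ such that the event $\Omega$ defined by the following three properties holds w.h.p.
\begin{enumerate}
\item[(i)] For every $u$, $|\rho_u-d|\leq\delta_nd$.
\item[(ii)] For every $u\neq u'$, at least $s^2/2$ vertices outside $\{u,u'\}$ are adjacent to $u$ and not to $u'$.
\item[(iii)] $\|H\|\leq2+\delta_n$, and $H$ has at least two eigenvalues larger than $2-\delta_n$.
\end{enumerate}
Indeed, (i) and (ii) follow from Chernoff's inequality and \eqref{eq:range}. The bound $\|H\|\leq2+o(1)$ w.h.p.\ for $np/\log n\to\infty$ is proved in \cite{BBK,LvHY}. The rest of (iii) follows from the convergence of the spectral distribution of $H$ to the semi--circle law on $[-2,2]$, see e.g.\ \cite{TVW}.

Let $\vol=\sum_u\rho_u$ and $\bar x=\ip{\rho}{x}/\vol$. For $t\in\R$ define
$$
\widetilde A=A-\frac{\rho\rho^\top}{\vol},\qquad q_t(x)=\frac1s\ip{x}{(tD-\widetilde A)x}.
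$$
We abbreviate $\lambda=\lambda_2(G)$ and $q=q_\lambda$. Let $\Pi$ be the orthogonal projector on $\one^\perp$. The next lemma adapts the proof of \cite[Theorem 1.2]{BCC} to our setting.

\begin{lemma}\label{le:reduction}
On $\Omega$ we have $\lambda=(2+o(1))s/d$. The form $q$ is non--negative, and its kernel is the eigenspace of $K$ for $\lambda$. Moreover, uniformly in $x\in\R^n$,
\begin{equation}\label{eq:q}
q(x)=\ip{x}{(2-\Pi H\Pi)x}+o(|x|^2)\quad\text{and}\quad\bar x^2\leq q(x)\leq5|x|^2 .
\end{equation}
\end{lemma}

\begin{proof}
Since $\widetilde A\one=0$, we have
$$
\widetilde A=\Pi\widetilde A\Pi=s\,\Pi H\Pi-p\,\Pi-\frac{(\Pi\rho)(\Pi\rho)^\top}{\vol}.
$$
As $\Pi\rho=s\Pi H\one$, the last two terms have norm $O(1)$. By (iii) and interlacing, the largest eigenvalue of $\widetilde A$ is $(2+o(1))s$. The matrix $D^{-1/2}\widetilde AD^{-1/2}$ is obtained from $D^{1/2}KD^{-1/2}$ by subtracting the projector on its eigenvector $\sqrt\rho$. Its eigenvalues are therefore $0,\lambda_2(G),\dots,\lambda_n(G)$. Together with (i), this gives every assertion except $\bar x^2\leq q(x)$. For that one, note that $\one$ is $q$--orthogonal to $x-\bar x\one$, and that $q(\one)=\lambda\,\vol/s\geq1$.
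\end{proof}

\subsection*{Anti--concentration}

We need two facts of Littlewood--Offord type. The first is proved by the classical Fourier argument, see \cite{Halasz}. Its constant does not depend on the dimension.

\begin{lemma}\label{le:LO}
Let $(z_v)$ be a finite family of vectors in a Euclidean space, at least $m\geq1$ of which have norm at least $k>0$. If $(\xi_v)$ are independent uniform signs, then for every $R>0$,
$$
\P\Big(\Big|\sum_v\xi_vz_v\Big|\leq R\Big)\leq\frac{C(1+R/k)}{\sqrt m}.
$$
\end{lemma}

\begin{proof}
Let $Z=\sum_v\xi_vz_v$ and let $\gamma$ be an independent standard Gaussian vector. Then
$$
e^{-1/2}\,\P(|Z|\leq R)\leq\E e^{-|Z|^2/(2R^2)}=\E\prod_v\cos\big(\ip{\gamma}{z_v}/R\big).
$$
Keep $m$ factors with $|z_v|\geq k$. By H\"older's inequality, the right hand side is at most the largest of the corresponding numbers $\E|\cos(\ip{\gamma}{z_v}/R)|^m$. Modulo $\pi$, the variable $\ip{\gamma}{z_v}/R$ has density at most $C(1+R/k)$. Finally $\int_0^\pi|\cos t|^mdt\leq C/\sqrt m$.
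\end{proof}

\begin{lemma}\label{le:support}
There is $c_0>0$ such that w.h.p.\ every eigenvector of $K$ has more than $c_0n$ non--zero entries.
\end{lemma}

\begin{proof}
On $\Omega$, an eigenvector with support $S$ is orthogonal to all the rows $(A_{u,v})_{v\in S}$, $u\notin S$. Fix $S$ of size $k$ with $1\leq k\leq c_0n$, where $c_0\leq1/2$. These rows are independent.

If $y\in\R^S$ has no zero entry, then a row fails to be orthogonal to $y$ with probability at least $c_1\min(kp,1)$. To see this, condition on all but $k'=\min(k,\lceil1/p\rceil)$ entries of the row. If their contribution to the scalar product is non--zero, it suffices that the other $k'$ entries vanish, which has probability $(1-p)^{k'}\geq c_1$. If it is zero, it suffices that exactly one of the $k'$ entries equals $1$, which has probability at least $c_1k'p$.

Reveal the rows one by one. As long as their common kernel contains a vector without zero entry, the next row lowers the dimension of this kernel with probability at least $c_1\min(kp,1)$. Such a vector survives only if the dimension is lowered fewer than $k$ times in $n-k$ steps. If $c_0\leq c_1/4$, Chernoff's inequality bounds the probability of this by $\exp(-c_1\min(kd,n)/16)$. There are at most $\min(n^k,(e/c_0)^{c_0n})$ sets $S$ of size $k$. The union bound tends to $0$ when $c_0$ is small enough.
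\end{proof}

\subsection*{Exchanging neighbors}

A \emph{fork} is a triple $(u,u',v)$ of distinct vertices such that $v$ is adjacent to exactly one of $u,u'$. Let $\kappa_0=\kappa^{1/10}$. On $\Omega$, we call the fork \emph{good} if
\begin{equation}\label{eq:good}
|x_v-\lambda x_u|\leq\kappa_0\sqrt{q(x)}\quad\text{for all }x\in\R^n\text{ with }x_u=x_{u'},
\end{equation}
and \emph{bad} otherwise.

\begin{lemma}\label{le:forks}
We have $\E[\,\#\{\text{bad forks}\}\,;\,\Omega\,]\leq Cn^2d\,\kappa_0^{-1/2}$.
\end{lemma}

\begin{proof}
Fix $u\neq u'$. We condition on $A_{u,u'}$, on the edges which avoid $\{u,u'\}$, and on the sums $A_{u,v}+A_{u',v}$ for $v\notin\{u,u'\}$. We may assume that $\Omega$ has positive conditional probability. The set $N$ of those $v$ for which $(u,u',v)$ is a fork is now fixed. The remaining randomness consists of the independent uniform signs
$$
\xi_v=A_{u,v}-A_{u',v},\qquad v\in N .
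$$
Let $F=\{x:x_u=x_{u'}\}$. For $x\in F$, the numbers $\ip{x}{Ax}$, $\ip{x}{Dx}$, $\ip{\rho}{x}$ and $\vol$ do not depend on $\xi$. Hence, for each $t$, neither do the restrictions to $F$ of $q_t$ and of the linear forms
$$
\ell_v^t(x)=x_v-tx_u-\bar x,\qquad v\in N .
$$
Since $\rho_u-\rho_{u'}=\sum_{v\in N}\xi_v$, we have for $x\in F$
\begin{equation}\label{eq:coupling}
s\,q_t(x,e_u-e_{u'})=(\rho_u-\rho_{u'})(tx_u+\bar x)-\sum_{v\in N}\xi_vx_v=-\sum_{v\in N}\xi_v\,\ell_v^t(x).
\end{equation}

Let $m=\lceil d/\kappa_0\rceil$. Let $\mathcal{B}$ be the set of $t\in(0,3s/d]$ with the following two properties: $q_t$ is non--negative on $F$, and for at least $m$ vertices $v\in N$ there is $x\in F$ with $|\ell_v^t(x)|>\frac12\kappa_0\sqrt{q_t(x)}$. This set does not depend on $\xi$. Since $|\bar x|\leq\sqrt{q(x)}$ on $\Omega$, if $\Omega$ holds and at least $m$ of the forks $(u,u',v)$ are bad, then $\lambda\in\mathcal{B}$.

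Fix $t\in\mathcal{B}$. Equip $F$ with the Euclidean norm $(q_t(x)+\varepsilon|x|^2)^{1/2}$, where $\varepsilon>0$ is so small that $m$ of the forms $\ell_v^t$ have dual norm at least $\kappa_0/2$. On the event $\Omega\cap\{\lambda\leq t\}$, the form $q_t$ is non--negative on the whole of $\R^n$, and $q_t(e_u-e_{u'})\leq C$. By \eqref{eq:coupling} and the Cauchy--Schwarz inequality for $q_t$, the dual norm of $\sum_v\xi_v\ell_v^t$ is then at most $C\sqrt d$. Lemma \ref{le:LO} gives, for the conditional probability,
$$
\P(\Omega,\ \lambda\leq t)\leq\frac{C(1+\sqrt d/\kappa_0)}{\sqrt m}\leq C\kappa_0^{-1/2}.
$$
The variable $\lambda$ takes finitely many values. Taking for $t$ the largest one that lies in $\mathcal{B}$, if there is one, we get $\P(\Omega,\ \lambda\in\mathcal{B})\leq C\kappa_0^{-1/2}$. On $\Omega$ we have $|N|\leq3d$. Thus the pair $(u,u')$ contributes at most $m+Cd\kappa_0^{-1/2}$ to the expectation.
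\end{proof}

The next proposition is the main estimate of the paper. It says that most entries of $g$ have comparable size, and that $q$ controls most coordinates of a vector once one coordinate is set to zero.

\begin{proposition}\label{pr:pin}
W.h.p.\ the eigenvalue $\lambda$ is simple, and there are a vertex $w_0$ with $g_{w_0}\neq0$ and a set $T$ of $n-o(n)$ vertices such that, for every $v\in T$,
\begin{equation}\label{eq:ratio}
\kappa^{-1}\leq|g_v/g_{w_0}|\leq\kappa
\end{equation}
and
\begin{equation}\label{eq:pin}
|x_v|\leq\kappa\sqrt{q(x)}\quad\text{for all }x\in\R^n\text{ with }x_{w_0}=0 .
\end{equation}
\end{proposition}

\begin{proof}
Let $\eta=\kappa_0^{-1/10}$. By Lemma \ref{le:forks} and Markov's inequality, we may assume that $\Omega$ and the conclusion of Lemma \ref{le:support} hold, and that there are at most $\eta^4n^2d$ bad forks. Let $g$ be any eigenvector for $\lambda$.

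We first compare the entries of $g$. Given a good fork $(u,u',v)$, apply \eqref{eq:good} to $x=g+(g_u-g_{u'})e_{u'}$, for which $q(x)\leq5(g_u-g_{u'})^2$. This gives
\begin{equation}\label{eq:compare}
|g_v|\leq7\kappa_0\max(|g_u|,|g_{u'}|).
\end{equation}
Order the vertices by increasing $|g_v|$, and let $S_-$ and $S_+$ consist of the first and of the last $m=\lceil\eta n\rceil$ of them. Let $k_v$ be the number of neighbors of $v$ in $S_-$. By (iii), $\sum_v(k_v-pm)^2\leq16s^2m$. Hence $|k_v-pm|\leq\frac12p(1-p)m$ for all but $Cn/(\eta d)=o(m)$ vertices $v$. The number of forks with $u,u'\in S_-$ and $v\in S_+$ is therefore at least
$$
\sum_{v\in S_+}k_v(m-k_v)\geq c\,\eta^3n^2d ,
$$
so one of them is good. By \eqref{eq:compare},
$$
\min_{S_+}|g|\leq7\kappa_0\max_{S_-}|g| .
$$
The left hand side is positive by Lemma \ref{le:support}. Thus, on $T_0=V\setminus(S_-\cup S_+)$, the numbers $|g_v|$ are positive and within a factor $7\kappa_0$ of each other.

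Next, consider the quadruples $(u,u',v,v')$ of distinct vertices such that $\{u,v\}$ and $\{u',v'\}$ are edges, while $\{u,v'\}$ and $\{u',v\}$ are not. Each of them contains the three forks
$$
(u,u',v),\qquad(u,u',v'),\qquad(v,v',u).
$$
Call the pair $(u,u')$ \emph{rigid} if these three forks are good for some choice of $(v,v')$. By (ii), each pair $(u,u')$ starts at least $s^4/4$ quadruples. By (i), each fork occurs in at most $6d$ quadruples. So at most $C\eta^4n^2$ pairs are not rigid.

Let $(u,u')$ be rigid and $x_u=x_{u'}$. The first two forks give $|x_v-x_{v'}|\leq2\kappa_0\sqrt{q(x)}$. The vector $x'=x+(x_v-x_{v'})e_{v'}$ then satisfies $x'_v=x'_{v'}$ and $\sqrt{q(x')}\leq C\kappa_0\sqrt{q(x)}$. The third fork, applied to $x'$, gives $|x_u-\lambda x_v|\leq C\kappa_0^2\sqrt{q(x)}$. Combining this with \eqref{eq:good} for the first fork, and using $\lambda\leq1/2$, we obtain
\begin{equation}\label{eq:rigid}
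|x_u|\leq C\kappa_0^2\sqrt{q(x)}\quad\text{whenever }x_u=x_{u'} .
\end{equation}

Now choose $w_0\in T_0$ such that $(w_0,v)$ is rigid for all but $C\eta^4n$ vertices $v$, and let $T$ be the set of $v\in T_0$ for which $(w_0,v)$ is rigid. Then $|T|=n-o(n)$ and \eqref{eq:ratio} holds. Let $v\in T$. We have $g_v\neq g_{w_0}$, since otherwise \eqref{eq:rigid} would give $g_{w_0}=0$. If $x_{w_0}=0$ and $t=x_v/(g_{w_0}-g_v)$, then $x+tg$ takes the value $tg_{w_0}$ at both $w_0$ and $v$, and $q(x+tg)=q(x)$. By \eqref{eq:rigid},
$$
|x_v|\leq C\kappa_0^2\,\frac{|g_{w_0}-g_v|}{|g_{w_0}|}\sqrt{q(x)}\leq C\kappa_0^3\sqrt{q(x)},
$$
which proves \eqref{eq:pin}. Finally, if $\lambda$ were multiple, some eigenvector for $\lambda$ would vanish at $w_0$. By \eqref{eq:pin} it would vanish on $T$, contradicting Lemma \ref{le:support}.
\end{proof}

\subsection*{Changing one edge}

We work on the intersection of $\Omega$ with the event of Proposition \ref{pr:pin}. Fix distinct $u,v\in T$. Let $G'$ be the one of the graphs $G^\pm_{u,v}$ which differs from $G$, with matrices $A'$ and $D'$. Put $\varsigma=1$ if the edge is added and $\varsigma=-1$ if it is removed, so that
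$$
\Delta_{u,v}=\varsigma\,(\lambda_2(G')-\lambda).
$$
For $\theta\in\R$ we have $\ip{x}{((\lambda+\theta)D'-A')x}=L(x)+R_\theta(x)$, where
$$
L(x)=\ip{x}{(\lambda D-A)x},\qquad R_\theta(x)=\theta\ip{x}{D'x}-\varsigma B(x),
$$
and $B(x)=2x_ux_v-\lambda(x_u^2+x_v^2)$. We also set
$$
N_\theta(x)=|\theta|\ip{x}{D'x}+2(x_u^2+x_v^2),
$$
so that $R_\theta(x,y)^2\leq N_\theta(x)N_\theta(y)$.

\begin{lemma}\label{le:perturb}
Let $0<\omega<1/2$. Suppose that $N_\theta(\one)\leq\omega(1-\lambda)\vol$, and that $N_\theta(h)\leq\omega s\,q(h)$ whenever $h_{w_0}=0$. If $R_\theta(g)>2\omega N_\theta(g)$, then $\lambda_2(G')<\lambda+\theta$. If $R_\theta(g)<-2\omega N_\theta(g)$, then $\lambda_2(G')>\lambda+\theta$.
\end{lemma}

\begin{proof}
For all $t\in\R$ and $h\in\R^n$,
$$
|R_\theta(tg+h)-t^2R_\theta(g)|\leq2\omega t^2N_\theta(g)+\Big(1+\frac1{2\omega}\Big)N_\theta(h).
$$
In the first case, let $x\neq0$ satisfy $\bar x=0$, and write $x=tg+h$ with $h_{w_0}=0$. Then $L(x)=s\,q(x)=s\,q(h)$, whence
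$$
L(x)+R_\theta(x)\geq t^2\big(R_\theta(g)-2\omega N_\theta(g)\big)+(\tfrac12-\omega)\,s\,q(h).
$$
This is positive, because $q(h)=0$ and $h_{w_0}=0$ force $h=0$. So $(\lambda+\theta)D'-A'$ is positive definite on a hyperplane.

In the second case, let $x=tg+t'\one$. Then $L(x)=-(1-\lambda)\vol\,t'^2$, whence
$$
L(x)+R_\theta(x)\leq t^2\big(R_\theta(g)+2\omega N_\theta(g)\big)-(\tfrac12-\omega)(1-\lambda)\vol\,t'^2 .
$$
So $(\lambda+\theta)D'-A'$ is negative definite on a plane. In both cases the Courant--Fischer formula for $\ip{x}{A'x}/\ip{x}{D'x}$ gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:sign}]
By \eqref{eq:pin}, Lemma \ref{le:perturb} applies with $\theta=0$ and $\omega=4\kappa^2/s$. By \eqref{eq:ratio} we have $g_u^2+g_v^2\leq2\kappa^2|g_ug_v|$. Since $\lambda=O(d^{-1/2})$ and $\kappa=\log d$, it follows that, uniformly in $u,v\in T$,
\begin{equation}\label{eq:Bg}
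B(g)=(2+o(1))\,g_ug_v\quad\text{and}\quad\omega N_0(g)=o(|g_ug_v|).
\end{equation}
As $R_0(g)=-\varsigma B(g)$, the lemma shows that $\lambda_2(G')-\lambda$ has the sign of $\varsigma g_ug_v$.
\end{proof}

\section{Proofs for the Gaussian behavior}\label{se:gauss}

This section contains the proofs of Theorem \ref{th:gauss}, Theorem \ref{th:half} and Corollary \ref{co:size}.

\subsection*{Comparison with a Gaussian matrix}

Let $M$ be an $n\times n$ GOE matrix, with variance $1/n$ off the diagonal and $2/n$ on it. For a non--empty set $\mathcal{Y}$ of unit vectors, put $\Phi_{\mathcal{Y}}(X)=\sup_{y\in\mathcal{Y}}\ip{y}{Xy}$. For unit vectors $y,y'$,
$$
\E\big(\ip{y}{My}-\ip{y'}{My'}\big)^2=\frac4n\big(1-\ip{y}{y'}^2\big)\leq\frac4n|y-y'|^2 .
$$
Hence, if $z$ is a standard Gaussian vector of $\R^n$, the Sudakov--Fernique inequality \cite[Section 7.2]{Ver} gives
\begin{equation}\label{eq:SF}
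\E\Phi_{\mathcal{Y}}(M)\leq\frac2{\sqrt n}\,\E\sup_{y\in\mathcal{Y}}\ip{z}{y}.
\end{equation}

We say that $y$ is \emph{flat} if $|y|=1$ and $\|y\|_\infty\leq d^{1/24}/\sqrt n$. On flat vectors $H$ can be replaced by $M$. The comparison of the means below is Lindeberg's method as in \cite{Chat}; see \cite{DMS} for related comparisons on sparse graphs.

\begin{lemma}\label{le:compare}
For every $\eta\in(0,1)$ there is $n_0$ such that, for $n\geq n_0$ and every non--empty deterministic set $\mathcal{Y}$ of flat vectors,
$$
\P\big(|\Phi_{\mathcal{Y}}(H)-\E\Phi_{\mathcal{Y}}(M)|>\eta\big)\leq2e^{-\eta^2n/20}.
$$
\end{lemma}

\begin{proof}
Let $\mathcal{Y}'\subset\mathcal{Y}$ be a $1/d$--net with at most $(3d)^n$ points. With $\beta=d^{1/12}$, set
$$
f(X)=\frac1{\beta n}\log\sum_{y\in\mathcal{Y}'}e^{\beta n\ip{y}{Xy}}.
$$
Then $|f(X)-\Phi_{\mathcal{Y}}(X)|\leq2\|X\|/d+\log(3d)/\beta$. This has mean $o(1)$ for $X=M$. The same is true for $X=H$, since $\E\|H\|\leq(\E\max_u\rho_u+d)/s\leq C\sqrt d$. Erasing the diagonal of $M$ changes $\E f(M)$ by at most $\E\max_u|M_{u,u}|=o(1)$.

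The third derivative of $f$ in the variable $X_{u,v}=X_{v,u}$ is $(\beta n)^2$ times a third cumulant of $2y_uy_v$, so it is bounded by $C\beta^2d^{1/4}/n$. The off--diagonal entries of $H$ and $M$ have the same first two moments, and third absolute moments at most $C/(n\sqrt d)$. Replacing them one at a time and using Taylor's formula, we change $\E f$ by at most $C\beta^2d^{-1/4}=o(1)$ in total. Thus $\E\Phi_{\mathcal{Y}}(H)=\E\Phi_{\mathcal{Y}}(M)+o(1)$, uniformly in $\mathcal{Y}$.

For the deviations we use Talagrand's inequality in the form of Klein and Rio \cite{KR}. Let $Z$ be the supremum of a countable family of sums $\sum_if_i(X_i)$, where the $X_i$ are independent, $\E f_i(X_i)=0$, $|f_i|\leq U$, and each sum has variance at most $\sigma^2$. Then
$$
\P(|Z-\E Z|\geq t)\leq2\exp\Big(-\frac{t^2}{2\sigma^2+4U\E Z+3Ut}\Big).
$$
For $Z=\Phi_{\mathcal{Y}}(H)$ we can take $\sigma^2=2/n$ and $U=2d^{1/12}/(ns)=o(1/n)$, and we have $\E Z\leq3$. The choice $t=\eta/2$ completes the proof.
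\end{proof}

\begin{lemma}\label{le:top}
For every $\delta\in(0,1)$, w.h.p.\ every flat $y$ with $\ip{y}{Hy}\geq2-\delta^2/2$ satisfies $W_2(\mu_{\sqrt ny},\mathcal{N})<\delta$.
\end{lemma}

\begin{proof}
Let $\mathcal{Y}$ be the set of flat $y$ with $W_2(\mu_{\sqrt ny},\mathcal{N})\geq\delta$. For $y\in\mathcal{Y}$,
$$
\frac2{\sqrt n}\ip{z}{y}=1+\frac{|z|^2}n-\Big|y-\frac z{\sqrt n}\Big|^2\leq1+\frac{|z|^2}n-\big(\delta-W_2(\mu_z,\mathcal{N})\big)_+^2 .
$$
By the law of large numbers, $W_2(\mu_z,\mathcal{N})\to0$ in probability. So \eqref{eq:SF} gives $\E\Phi_{\mathcal{Y}}(M)\leq2-\delta^2+o(1)$, and we conclude with Lemma \ref{le:compare}.
\end{proof}

\begin{lemma}\label{le:overlap}
Fix $\alpha,\eta\in(0,1)$ and a sequence $\varepsilon_n\to0$. Let $I\subset V$ and $w\in\R^I$ be deterministic, with $|I|\geq(1-\varepsilon_n)n$, $|w|=1$ and $\|w\|_\infty\leq d^{1/25}/\sqrt n$. Then the following hold with probability at least $1-e^{-c\eta^2n}$, for $n$ large enough, uniformly in $I$ and $w$.
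\begin{enumerate}
\item[(a)] Every flat $y\in\R^I$ satisfies $\ip{y}{H_Iy}\leq2\sqrt{1-\ip{y}{w}^2}+\eta$.
\item[(b)] Some flat $y\in\R^I$ satisfies $|\ip{y}{w}-\alpha|\leq\eta$ and $\ip{y}{H_Iy}\geq2\sqrt{1-\alpha^2}-\eta$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), let $\mathcal{Y}_t$ be the set of flat $y\in\R^I$ with $\sqrt{1-\ip{y}{w}^2}\leq t$. On this set $\ip{z}{y}\leq|\ip{z}{w}|+t|z|$. If it is not empty, \eqref{eq:SF} gives $\E\Phi_{\mathcal{Y}_t}(M)\leq2t+2/\sqrt n$. Apply Lemma \ref{le:compare}, with accuracy $\eta/4$, to the multiples $t$ of $\eta/4$ in $[0,2]$.

For (b), let $\mathcal{Y}$ be the set of flat $y\in\R^I$ with $|\ip{y}{w}-\alpha|\leq\eta$, and let $\vartheta=\sqrt{1-\alpha^2}$. By Lemma \ref{le:compare}, it is enough to show that $\mathcal{Y}$ is not empty and that $\E\Phi_{\mathcal{Y}}(M)\geq2\vartheta-o(1)$. The Chebyshev polynomials $P_j(t)=U_j(t/2)$ are orthonormal for the semi--circle law $\nu$, and $tP_j=P_{j+1}+P_{j-1}$. The function
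$$
\varphi(t)=\frac\alpha{1-\vartheta t+\vartheta^2}=\alpha\sum_{j\geq0}\vartheta^jP_j(t)
$$
is continuous near $[-2,2]$, and
$$
\int\varphi\,d\nu=\alpha,\qquad\int\varphi^2\,d\nu=1,\qquad\int t\,\varphi(t)^2\,\nu(dt)=2\vartheta .
$$
In probability, $\|M_I\|\to2$ and the spectral measure of $M_I$ at $w$ tends to $\nu$. By orthogonal invariance, the law of this measure does not depend on $w$. So $y_0=\varphi(M_I)w$ satisfies, in probability,
$$
\ip{y_0}{w}\to\alpha,\qquad|y_0|\to1,\qquad\ip{y_0}{M_Iy_0}\to2\vartheta .
$$
Again by invariance, the component of $y_0$ orthogonal to $w$ has a direction $\zeta$ which is uniform on the unit sphere of $w^\perp\subset\R^I$. Since $\E\zeta_u^4\leq C/n^2$, the entries of $\zeta$ exceeding $d^{1/25}/\sqrt n$ in absolute value have squares of total mean at most $Cd^{-2/25}$. Erase these entries from $\zeta$ and normalize the resulting modification of $y_0$. We get a vector $y$ with $|y-y_0|\to0$ in probability and $y\in\mathcal{Y}$ w.h.p. Since $|\Phi_{\mathcal{Y}}(M)|\leq\|M\|$ is bounded in $L^2$, the bound on the mean follows.
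\end{proof}

\subsection*{Removing the exceptional entries}

We have no upper bound on the entries of $g$ outside $T$. They enter the eigenvalue equation on $T$ as a source term, which belongs to a space of dimension $o(n)$. We now show that at the edge of the spectrum such a source must be negligible.

For $I\subset V$, let $\mathcal{V}_I\subset\R^I$ be spanned by $\one_I$ and the columns $(A_{u,v})_{u\in I}$, $v\notin I$. This space has dimension at most $n-|I|+1$ and is independent of $H_I$.

\begin{proposition}\label{pr:source}
Fix $\delta\in(0,1)$ and a sequence $\varepsilon_n\to0$. W.h.p.\ the following holds for all $I\subset V$ with $|I|\geq(1-\varepsilon_n)n$, all unit vectors $x\in\R^I$ and all $b\in\mathcal{V}_I$. If
$$
\max(\|x\|_\infty,\|b\|_\infty)\leq\frac{d^{1/30}}{\sqrt n}\quad\text{and}\quad|(2-H_I)x-b|\leq\varepsilon_n ,
$$
then $|b|<\delta$.
\end{proposition}

\begin{proof}
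Let $\alpha=\delta/8$, and let $\eta>0$ be a small constant, to be chosen in terms of $\delta$. For each $I$, choose an $\eta$--net inside the set
$$
\{b\in\mathcal{V}_I:\ \delta\leq|b|\leq5,\ \|b\|_\infty\leq d^{1/30}/\sqrt n\},
$$
depending only on $\mathcal{V}_I$ and with at most $(15/\eta)^{\varepsilon_nn+1}=e^{o(n)}$ points. There are $e^{o(n)}$ sets $I$. By independence and a union bound, w.h.p.\ the conclusions of Lemma \ref{le:overlap} hold for all $I$ and for the directions $w$ of all the net points. Assume this, and assume $\Omega$.

Suppose that $I,x,b$ satisfy the hypotheses and that $|b|\geq\delta$. By (iii) we have $|b|\leq5$. So $b$ is within $\eta$ of a net point $\beta w$, with $|w|=1$ and $\beta\in[\delta,5]$. The form $\mathcal{E}(y)=\ip{y}{(2+\eta-H_I)y}$ is non--negative, and
$$
|(2+\eta-H_I)x-\beta w|\leq3\eta .
$$
Put $t=\ip{x}{w}$ and $\psi(t)=2-2\sqrt{1-t^2}$, and let $y$ be given by (b). Using (a) for $x$, we get
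$$
\psi(t)\leq\mathcal{E}(x)=\beta t+O(\eta),\qquad\mathcal{E}(x,y)=\beta\alpha+O(\eta),\qquad\mathcal{E}(y)\leq\psi(\alpha)+2\eta ,
$$
with absolute implicit constants. By the Cauchy--Schwarz inequality for $\mathcal{E}$, the point $(t,\beta)\in[-1,1]\times[\delta,5]$ thus satisfies, up to errors $O(\eta)$, the system
\begin{equation}\label{eq:system}
\psi(t)\leq\beta t,\qquad\beta^2\alpha^2\leq\beta t\,\psi(\alpha).
\end{equation}
This system has no solution in $[-1,1]\times[\delta,5]$. Indeed, $t^2+t^4/4\leq\psi(t)\leq t^2+t^4$ on $[-1,1]$. The second inequality of \eqref{eq:system} gives $\beta\leq t(1+\alpha^2)$, and in particular $t\geq\delta/2$. The first one then gives $\beta\geq t(1+t^2/4)$. Hence $t\leq2\alpha=\delta/4$, which is absurd. By compactness there is no solution up to errors $O(\eta)$ either, provided that $\eta$ is small enough in terms of $\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:gauss}]
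We work on $\Omega$ and on the event of Proposition \ref{pr:pin}. Normalize $g$ by $|g_T|=1$. Then $\|g_T\|_\infty\leq2\kappa^2/\sqrt n$ by \eqref{eq:ratio}. Restricted to $T$, the equation $\lambda Dg=Ag$ reads
$$
\Big(\frac{\lambda D_T+p}s-H_T\Big)g_T=b^0,\qquad b^0_u=\frac1s\Big(p\sum_{v\in T}g_v+\sum_{v\notin T}A_{u,v}g_v\Big).
$$
Here $b^0\in\mathcal{V}_T$. By (i) and Lemma \ref{le:reduction}, $(\lambda D_T+p)/s=2+o(1)$ in operator norm, and in particular $|b^0|\leq5$. Let
$$
I=\{u\in T:\ |b^0_u|\leq\kappa^3/\sqrt n\}.
$$
Then $|T\setminus I|\leq25n/\kappa^6$ and $|g_{T\setminus I}|\leq10/\kappa$. It follows that $I$, $x=g_I/|g_I|$ and $b=b^0_I/|g_I|\in\mathcal{V}_I$ satisfy the hypotheses of Proposition \ref{pr:source}, for some deterministic $\varepsilon_n\to0$. Thus $|b|\to0$ in probability. Using Lemma \ref{le:top}, we deduce that, in probability,
\begin{equation}\label{eq:x}
\ip{x}{Hx}\to2\quad\text{and}\quad W_2(\mu_{\sqrt nx},\mathcal{N})\to0 .
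\end{equation}
With $\tau=|g_I|/\sqrt n$, the vectors $g/\tau$ and $\sqrt nx$ differ in $o(n)$ coordinates. This proves the first statement.

Suppose now that $G$ is dense. We claim that for some $c_2>0$, w.h.p.,
\begin{equation}\label{eq:sparse}
q(y)\geq|y|^2\quad\text{for all $y$ with at most $c_2n$ non--zero entries.}
\end{equation}
For a fixed unit vector $y$, Hoeffding's inequality gives
$$
\P(|\ip{y}{Hy}|>1/4)\leq2e^{-s^2/16}\leq2e^{-cn}.
$$
Take a union bound over the sets $S$ of size $\lfloor c_2n\rfloor$ and over a $1/4$--net of the unit sphere of $\R^S$ with at most $9^{|S|}$ points. If $c_2$ is small, this shows that w.h.p.\ $\|H_S\|\leq1/2$ for all such $S$. Moreover $|y-\Pi y|\leq\sqrt{c_2}\,|y|$ for $y\in\R^S$. So \eqref{eq:sparse} follows from \eqref{eq:q}.

By \eqref{eq:x} the mean of $\mu_{\sqrt nx}$ tends to $0$, that is, $|x-\Pi x|\to0$. Then \eqref{eq:q} and \eqref{eq:x} give $q(x)\to0$. Since $g$ is in the kernel of $q$, we get from \eqref{eq:sparse} that w.h.p.
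$$
|g_{V\setminus I}|^2\leq q(g_{V\setminus I})=q(g_I)=q(x)\,|g_I|^2 .
$$
Therefore $\big|g/|g|-x\big|\to0$ in probability, and the second statement follows from \eqref{eq:x}.
\end{proof}

\subsection*{Counting paradoxical pairs}

On $\Omega$, property (iii) gives, for all $S_1,S_2\subset V$,
$$
\big|\ip{\one_{S_1}}{A\one_{S_2}}-p|S_1||S_2|\big|\leq4sn=o(n^2p).
$$
Given $G$, let $(u,v)$ be a uniformly chosen oriented edge, or a uniformly chosen oriented non--edge. In both cases, uniformly in $S_1$ and $S_2$,
\begin{equation}\label{eq:mixing}
\P(u\in S_1,\ v\in S_2\mid G)=\frac{|S_1||S_2|}{n^2}+o(1).
\end{equation}

\begin{proof}[Proof of Theorem \ref{th:half}]
By Theorem \ref{th:gauss}, each of the sets $\{v\in T:g_v>0\}$ and $\{v\in T:g_v<0\}$ contains a proportion of the vertices which tends to $1/2$ in probability. By \eqref{eq:mixing}, the proportion of edges with both ends in the same one of these sets tends to $1/2$, and so does the proportion with one end in each. The same holds for non--edges. By Theorem \ref{th:sign}, pairs of the first kind have $\Delta_{u,v}>0$ and pairs of the second kind have $\Delta_{u,v}<0$.
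\end{proof}

\begin{proof}[Proof of Corollary \ref{co:size}]
Normalize $g$ by $|g|^2=n$. All the estimates below hold w.h.p. By Theorem \ref{th:gauss}, some $v\in T$ has $|g_v|\in[1,2]$. Hence \eqref{eq:ratio} gives $\kappa^{-2}\leq|g_v|\leq2\kappa^2$ for all $v\in T$.

If $h_{w_0}=0$, then $|h_T|^2\leq n\kappa^2q(h)$ by \eqref{eq:pin}. By \eqref{eq:sparse} and \eqref{eq:q},
$$
|h_{V\setminus T}|\leq\sqrt{q(h_{V\setminus T})}\leq\sqrt{q(h)}+\sqrt5\,|h_T| .
$$
Thus $|h|^2\leq Cn\kappa^2q(h)$. Fix distinct $u,v\in T$ and, in the notation of Lemma \ref{le:perturb}, let
$$
\theta_\pm=\frac{\varsigma B(g)\pm n^{-1/4}}{\ip{g}{D'g}},\quad\text{so that}\quad R_{\theta_\pm}(g)=\pm n^{-1/4}.
$$
By (i), $\ip{g}{D'g}=(1+o(1))n^2p$, and so $|\theta_\pm|\leq C\kappa^4/n^2$. It follows that
$$
N_{\theta_\pm}(g)+N_{\theta_\pm}(\one)\leq C\kappa^4\quad\text{and}\quad N_{\theta_\pm}(h)\leq C\kappa^6q(h)\ \text{ when }h_{w_0}=0 .
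$$
Lemma \ref{le:perturb} applies with $\omega=C\kappa^6/\sqrt n$, and $2\omega N_{\theta_\pm}(g)<n^{-1/4}$. It gives $\theta_-<\lambda_2(G')-\lambda<\theta_+$. With \eqref{eq:Bg} and $|g_ug_v|\geq\kappa^{-4}$, we obtain
$$
n^2p\,\Delta_{u,v}=(2+o(1))\,g_ug_v\quad\text{uniformly in distinct }u,v\in T .
$$
Finally, by \eqref{eq:mixing} and Theorem \ref{th:gauss}, a uniformly chosen edge or non--edge has both ends in $T$ with conditional probability tending to $1$, and the conditional law of $(g_u,g_v)$ tends to $\mathcal{N}\otimes\mathcal{N}$ weakly in probability.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BS}
\'A.~Backhausz and B.~Szegedy, \emph{On the almost eigenvectors of random regular graphs}, Ann. Probab. \textbf{47} (2019), 1677--1725.

\bibitem{BBK}
F.~Benaych-Georges, C.~Bordenave, and A.~Knowles, \emph{Spectral radii of sparse random matrices}, Ann. Inst. Henri Poincar\'e Probab. Stat. \textbf{56} (2020), 2141--2161.

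\bibitem{BCK}
M.~Bodirsky, L.~Ciardo, and M.~Kang, \emph{The Kemeny--Braess paradox in random graphs}, preprint, arXiv:2610.24143, 2026.

\bibitem{BCC}
C.~Bordenave, P.~Caputo, and D.~Chafa\"{\i}, \emph{Spectrum of large random reversible Markov chains: two examples}, ALEA Lat. Am. J. Probab. Math. Stat. \textbf{7} (2010), 41--64.

\bibitem{Braess}
D.~Braess, \emph{\"Uber ein Paradoxon aus der Verkehrsplanung}, Unternehmensforschung \textbf{12} (1968), 258--268.

\bibitem{Chat}
S.~Chatterjee, \emph{A simple invariance theorem}, preprint, arXiv:math/0508213, 2005.

\bibitem{Cook}
N.~A. Cook, \emph{On the singularity of adjacency matrices for random regular digraphs}, Probab. Theory Related Fields \textbf{167} (2017), 143--200.

\bibitem{DMS}
A.~Dembo, A.~Montanari, and S.~Sen, \emph{Extremal cuts of sparse random graphs}, Ann. Probab. \textbf{45} (2017), 1190--1217.

\bibitem{ERS}
R.~Eldan, M.~Z. R\'acz, and T.~Schramm, \emph{Braess's paradox for the spectral gap in random graphs and delocalization of eigenvectors}, Random Structures Algorithms \textbf{50} (2017), 584--611.

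\bibitem{Halasz}
G.~Hal\'asz, \emph{Estimates for the concentration function of combinatorial number theory and probability}, Period. Math. Hungar. \textbf{8} (1977), 197--211.

\bibitem{HHW}
Y.~He, J.~Huang, and C.~Wang, \emph{Extremal eigenvectors of sparse random matrices}, preprint, arXiv:2501.16444, 2025.

\bibitem{HR}
H.~Huang and M.~Rudelson, \emph{Size of nodal domains of the eigenvectors of a $G(n,p)$ graph}, Random Structures Algorithms \textbf{57} (2020), 393--438.

\bibitem{KR}
T.~Klein and E.~Rio, \emph{Concentration around the mean for maxima of empirical processes}, Ann. Probab. \textbf{33} (2005), 1060--1077.

\bibitem{LvHY}
R.~Lata{\l}a, R.~van Handel, and P.~Youssef, \emph{The dimension-free structure of nonhomogeneous random matrices}, Invent. Math. \textbf{214} (2018), 1031--1080.

\bibitem{Rud}
M.~Rudelson, \emph{Delocalization of eigenvectors of random matrices}, lecture notes, arXiv:1707.08461, 2017.

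\bibitem{RV}
M.~Rudelson and R.~Vershynin, \emph{No-gaps delocalization for general random matrices}, Geom. Funct. Anal. \textbf{26} (2016), 1716--1776.

\bibitem{TVW}
L.~V. Tran, V.~H. Vu, and K.~Wang, \emph{Sparse random graphs: eigenvalues and eigenvectors}, Random Structures Algorithms \textbf{42} (2013), 110--134.

\bibitem{Ver}
R.~Vershynin, \emph{High-dimensional probability}, Cambridge University Press, Cambridge, 2018.

\end{thebibliography}

\end{document}
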